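\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\REQ}{\mathit{REQ}}
\newcommand{\ALIVE}{\mathit{ALIVE}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\risk}{\mathit{risk}}

\title{A Short Proof for Admission Control to Minimize Rejections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider preemptive online admission control in a network with $m$ edges
and maximum capacity $c$, where the algorithm pays for the requests it
rejects. Alon, Azar and Gutner obtained randomized competitive ratios of
$O(\log^2(mc))$ for arbitrary costs and $O(\log m\log c)$ for unit costs.

We prove both bounds by one short argument, which gives $O(\log m\log c)$
for arbitrary costs as well. The algorithm raises rejection probabilities
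until every edge is overloaded with probability at most $1/m$. If an edge is
overloaded nevertheless, its cheapest request is dropped. The proof needs no
linear program, no guess of the optimum and no preprocessing of the requests.
The only probabilistic inequality it uses is Markov's.
\end{abstract}

\section{Introduction}\label{sec:intro}

A network that is designed to serve nearly all of its requests is naturally
judged by what it turns away. Alon, Azar and Gutner \cite{AAG} showed that a
polylogarithmic competitive ratio is achievable for this objective in every
network. This paper gives a simpler proof of their theorem.

\medskip\noindent\textbf{The admission control problem.}
An instance has two parts:
\begin{itemize}
\item A directed graph with $m$ edges, known in advance. The capacity $c_e$
of an edge $e$ is a positive integer, and $c=\max_e c_e$.
\item Requests $r_1,r_2,\ldots$, revealed one by one. Request $r_i$ specifies
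a simple path and a rejection cost $p_i>0$.
\end{itemize}
After each request is handled, every edge $e$ must carry at most $c_e$
accepted requests. An accepted request may be rejected later, but a rejection
is final. Let $\OPT$ be an optimal offline solution, and let $C_{\OPT}$ be the
total cost of the requests it rejects. A randomized algorithm is
$\beta$-competitive if, for every finite request sequence fixed in advance,
the expected cost of its rejections is at most $\beta C_{\OPT}$. In asymptotic
bounds, logarithms are understood to be at least $1$.

\medskip\noindent\textbf{Previous results for admission control.}
Blum, Kalai and Kleinberg \cite{BKK} introduced the problem, found
deterministic algorithms with ratios $c+1$ and $O(\sqrt m)$, and asked for a
polylogarithmic ratio. The answer in \cite{AAG} is $O(\log^2(mc))$ in general
and $O(\log m\log c)$ for unit costs. That proof guesses $C_{\OPT}$ by
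doubling, removes very cheap and very expensive requests, and constructs a
fractional solution. It then reduces to the case of fewer than $4mc^2$
requests per edge, so that a union bound controls the failures of randomized
rounding. Unit costs are treated with different parameters and a separate
estimate.

\medskip\noindent\textbf{Previous results for online covering.}
The use of multiplicative weights for online set cover goes back to Alon,
Awerbuch, Azar, Buchbinder and Naor \cite{AAABN}. Updates with an additive
term, and rounding by random thresholds, are now standard; see Buchbinder and
Naor \cite{BN}. The algorithm closest to ours is that of Berman and DasGupta
\cite{BD} for online set multicover. It uses its weights directly as
probabilities and completes the cover greedily. Its updates depend on earlier
random choices, and the analysis uses three classes of accounts. Gupta and
Nagarajan \cite{GN} handle general covering integer programs by a primal-dual
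algorithm followed by rounding with alterations. The bounds stated in
\cite{BD,GN} grow with the number of variables in a constraint. Here that is
the number of requests through an edge, which is not bounded in terms of $m$
and $c$.

Admission control contains online set cover \cite{AAG}. For the latter, a
product of two logarithms is necessary in polynomial time unless
$NP\subseteq BPP$ \cite{K}. Levin \cite{L} recently proved this
unconditionally, up to a doubly logarithmic factor.

\medskip\noindent\textbf{Our results.}
We give a self-contained analysis of a randomized algorithm whose competitive
ratio, for arbitrary costs, is at most
\[
1+(3+2\ln m)\log_2(2c+4)=O(\log m\log c).
\]
This implies both admission control bounds of \cite{AAG} and improves the
weighted one. We do not know of an earlier proof of the improved bound.

\medskip\noindent\textbf{Techniques.}
Several ingredients are borrowed. The weight update has the form used in
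\cite{BD,GN}, and the logarithmic accounting of Lemma~\ref{lem:steps} appears
in \cite{BD}. Comparing the excess of an edge with the optimum, and bounding
the probability of overload by a Chernoff estimate, come from \cite{AAG}.
Fixing violated constraints one at a time is the method of alterations
\cite{S,GN,CQ}. Letting the rounding guide the computation is related in
spirit to \cite{Y,GL}.

The simplification comes from two choices. First, the weights on an edge are
raised exactly when its \emph{probability} of overload exceeds $1/m$. The
weights are then deterministic, overloads are rare by construction, and there
is no fractional feasibility to maintain. Second, an overloaded edge drops its
\emph{cheapest} request instead of the newest one. Counting these rejections
above each cost level bounds their expected cost by $C_{\OPT}$, whatever the
range of the costs and the length of the sequence. This is why no
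normalization of the input is needed.

\section{Randomized algorithm for admission control}\label{sec:rand}

Put $\delta=1/(c+1)$. On arrival, request $r_i$ receives a weight $f_i=0$ and
an independent threshold $\theta_i$, uniform in $(0,1]$. Weights never
decrease. The request is \emph{marked} once $f_i\ge\theta_i$. We identify
requests with their indices. At any moment, and for every edge $e$:
\begin{itemize}
\item $\REQ_e$ consists of all requests through $e$ seen so far, whether
rejected or not.
\item $\ALIVE_e=\{i\in\REQ_e: f_i<1\}$, and $n_e=|\ALIVE_e|-c_e$.
\item $\risk_e$ is the probability that more than $c_e$ members of $\REQ_e$
are left unmarked, when each $i$ is marked independently with probability
$\min\{f_i,1\}$. It is a function of the weights, and is not conditioned on the
thresholds actually drawn.
\end{itemize}
When $r_t$ arrives, the algorithm accepts it provisionally and runs three
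steps.
\begin{enumerate}
\item\label{st:aug} While some edge $e$ has $\risk_e>1/m$, take the first such
edge in a fixed order and perform a \emph{weight augmentation} of \emph{size}
$q=\min_{i\in\ALIVE_e}p_i$:
\[
f_i\gets f_i+(f_i+\delta)\,\frac{q}{p_i}\qquad\text{for all } i\in\ALIVE_e .
\]
\item\label{st:mark} Reject every accepted request that is marked.
\item\label{st:rep} For each edge $e$ in turn, if $e$ carries more than $c_e$
accepted requests, reject the cheapest of them. We call this a \emph{repair}
at $e$.
\end{enumerate}

The algorithm respects the capacities. Indeed, if they held before $r_t$
arrived, then an overloaded edge $e$ carries exactly $c_e+1$ accepted
requests, with $r_t$ among them, and one repair suffices.

Step~\ref{st:aug} looks neither at the thresholds nor at past rejections.
Hence the weights are determined by the input, and $\risk_e$ is the true
probability that more than $c_e$ members of $\REQ_e$ are unmarked. Requests of
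weight at least $1$ are always marked, so
\begin{equation}\label{eq:risk}
\risk_e=\Pr[\text{fewer than $n_e$ members of $\ALIVE_e$ are marked}].
\end{equation}
In particular, whenever $e$ is augmented we have $n_e\ge1$, and $q$ is well
defined.

\begin{lemma}\label{lem:steps}
The augmentations in which a request $r_i$ takes part have total size at most
$p_i\log_2(2c+4)$.
\end{lemma}

\begin{proof}
Such an augmentation has size $q\le p_i$. It multiplies $f_i+\delta$ by
$1+q/p_i$, which lies between $2^{q/p_i}$ and $2$. The quantity $f_i+\delta$
starts at $\delta$ and is multiplied only while $f_i<1$, so it stays below
$2(1+\delta)=(2c+4)\delta$. Taking logarithms gives the claim.
\end{proof}

Every augmentation has size $p_i$ for one of its participants $r_i$. Thus $N$
requests cause at most $N\log_2(2c+4)$ augmentations, and step~\ref{st:aug}
terminates.

\begin{lemma}\label{lem:mark}
The expected total cost of step~\ref{st:mark} is at most
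$(3+2\ln m)\log_2(2c+4)\,C_{\OPT}$.
\end{lemma}

\begin{proof}
Request $r_i$ is marked with probability at most $f_i$, so it is enough to
bound the final value of $F=\sum_i p_if_i$.

Consider the moment just before an augmentation of size $q$ at an edge $e$.
Let $Y$ be the number of marked members of $\ALIVE_e$, and let
$\mu=\sum_{i\in\ALIVE_e}f_i$. By \eqref{eq:risk} and Markov's inequality,
\[
\frac1m<\Pr[Y<n_e]\le 2^{n_e}\,\mathbb{E}\bigl[2^{-Y}\bigr]
=2^{n_e}\prod_{i\in\ALIVE_e}\Bigl(1-\frac{f_i}{2}\Bigr)
\le\exp\Bigl(n_e-\frac{\mu}{2}\Bigr).
\]
Hence $\mu<2n_e+2\ln m$. Since $n_e\ge1$, we get $\mu\le(2+2\ln m)n_e$, and
also $|\ALIVE_e|=n_e+c_e\le(c+1)n_e$. The augmentation therefore increases $F$
by
\[
q\bigl(\mu+\delta\,|\ALIVE_e|\bigr)\le(3+2\ln m)\,q\,n_e .
\]
Now $\OPT$ accepts at most $c_e$ members of $\ALIVE_e$, so it rejects at least
$n_e$ of them. We pay for the increase by charging $(3+2\ln m)q$ to each of
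these. By Lemma~\ref{lem:steps}, a request $r_i$ rejected by $\OPT$ is charged
at most $(3+2\ln m)\,p_i\log_2(2c+4)$ altogether. Summing over these requests
proves the lemma.
\end{proof}

\begin{lemma}\label{lem:rep}
The expected total cost of step~\ref{st:rep} is at most $C_{\OPT}$.
\end{lemma}

\begin{proof}
Fix $\tau\ge0$ and call a request \emph{heavy} if its cost exceeds $\tau$. Let
$H(\tau)$ be the number of heavy requests that $\OPT$ rejects.

Fix an edge $e$, and suppose that a repair at $e$ rejects a heavy request when
$r_t$ arrives. The $c_e+1$ requests then carried by $e$ include $r_t$. They
are all heavy, because the cheapest one is, and all unmarked, because they
survived step~\ref{st:mark}. Consequently:
\begin{itemize}
\item[(a)] $r_t$ is a heavy request through $e$, and is not one of the first
$c_e$ such requests.
\item[(b)] After step~\ref{st:aug} for $r_t$, more than $c_e$ members of
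$\REQ_e$ are unmarked.
\end{itemize}
Condition (a) does not depend on the thresholds. It holds for at most
$H(\tau)$ values of $t$, since $\OPT$ accepts at most $c_e$ heavy requests
through $e$. For each fixed $t$, event (b) has probability at most $1/m$, by
the stopping rule of step~\ref{st:aug}. So repairs at $e$ reject at most
$H(\tau)/m$ heavy requests in expectation, and repairs at all $m$ edges reject
at most $H(\tau)$ in expectation.

The cost of a set of requests is the integral, over $\tau\ge0$, of the number
of its members that cost more than $\tau$. The expected cost of the repairs is
thus at most $\int_0^\infty H(\tau)\,d\tau=C_{\OPT}$.
\end{proof}

\begin{theorem}\label{thm:main}
For arbitrary costs, the algorithm has competitive ratio at most
\[
1+(3+2\ln m)\log_2(2c+4).
\]
In particular, it is $O(\log m\log c)$-competitive, and hence
$O(\log^2(mc))$-competitive.
\end{theorem}

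\begin{proof}
Requests are rejected only in steps~\ref{st:mark} and~\ref{st:rep}. Add the
bounds of Lemmas~\ref{lem:mark} and~\ref{lem:rep}.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

\begin{itemize}
\item The algorithm uses polynomially many arithmetic operations. The number
of augmentations was bounded after Lemma~\ref{lem:steps}, and $\risk_e$ is
found by expanding $\prod_{i\in\ALIVE_e}\bigl(f_i+(1-f_i)z\bigr)$ and adding
the coefficients of $z^j$ for $j>c_e$.

\item As in \cite{AAG}, a request may be any set of edges. If requests are
known to have at most $\ell$ edges each, replacing $1/m$ by $1/\ell$ in
step~\ref{st:aug} gives the ratio $1+(3+2\ln\ell)\log_2(2c+4)$. In
Lemma~\ref{lem:mark}, just replace $m$ by $\ell$. In Lemma~\ref{lem:rep}, the
number of times that (a) holds for $e$ is at most the number of heavy requests
through $e$ that $\OPT$ rejects, and these numbers sum to at most
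$\ell H(\tau)$.

\item The application in \cite{AAG} to online set cover with repetitions
carries over. Given $n$ elements and $s$ sets, create an edge for each element,
with capacity equal to the number of sets containing it. Present the sets as
requests, and then present each demand for an element as a one-edge request of
infinite cost. If the demands can be met, any $c_e+1$ requests through $e$
include one of finite cost. Requests of infinite cost therefore keep weight
$0$ and are never rejected, and the proof applies with them omitted from $F$.
The rejected sets form the required cover, and the ratio is
$O(\log n\log s)$ for arbitrary set costs. Berman and DasGupta \cite{BD}
already noted that their method gives such a bound for this special case.
\end{itemize}

\end{document}
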